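\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{lemma}{LEMMA}[section]
\newtheorem{theorem}[lemma]{THEOREM}
\newtheorem{definition}[lemma]{DEFINITION}
\newtheorem{corollary}[lemma]{COROLLARY}
\newtheorem{remark}[lemma]{REMARK}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\U}{\mathcal U}
\newcommand{\pa}{\partial}
\newcommand{\pO}{{\partial\Omega}}
\newcommand{\ha}{\frac12}
\newcommand{\tha}{\frac32}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}

\title{\bf Canonical co-normal derivatives for elliptic systems with non-smooth coefficients: the full range of Sobolev exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

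\begin{document}
\maketitle

\noindent{\bf Abstract}\\
The canonical co-normal derivative of a function from $H^s(\Omega)$ on a Lipschitz domain is extended from $\ha<s<\tha$ to $\ha\le s\le\tha$, for second order systems elliptic in the sense of Petrovsky. The closed interval is shown to be maximal. At $s=\ha$ the coefficients need only be Sobolev multipliers. At $s=\tha$ this is not enough, but continuous multipliers and square-Dini coefficients are admissible, and the square-Dini condition is optimal. Throughout the interval the canonical co-normal derivative equals the classical one whenever the latter exists. For coefficients with a H\"older exponent greater than $|s-1|$ it is the unique continuous extension of the classical one.

\medskip
\noindent{\bf Keywords}. Elliptic systems, Lipschitz domains, Sobolev multipliers, Endpoint trace theorems, Canonical co-normal derivative.

\section{Introduction}

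Let $A$ be a second order system in divergence form, with leading coefficient $a$, on a bounded Lipschitz domain $\Omega$. For $u\in H^s(\Omega)$, $s\le\tha$, the gradient has in general no trace, so the classical co-normal derivative $T_c^+u$ is not available. Consider, however, the subspace $H^{s,t}(\Omega;A)$ of those $u$ for which $Au$ extends to $\wt H^t(\Omega)$, $t\ge-\ha$. On it the first Green identity determines a {\em canonical} co-normal derivative $T^+u$.

Building on \cite{Gr,C88}, Mikhailov \cite[Theorem 3.9]{M1}, \cite[Theorem 6.6]{M2} proved that the Cauchy data operator
\begin{equation}\label{main}
(\gamma^+,T^+):H^{s,-\ha}(\Omega;A)\to H^{s-\ha}(\pO)\times H^{s-\tha}(\pO)
\end{equation}
is continuous for $\ha<s<\tha$, provided $a$ has a H\"older exponent greater than $|s-1|$ (or is bounded, if $s=1$). For elliptic systems he also proved that smooth functions are dense in $H^{s,t}(\Omega;A)$ if $t<\ha$ and the H\"older exponent exceeds $t+1$ as well \cite[Theorem 6.9]{M2}. When the exponent exceeds $\ha$, he obtained $T^+u=T_c^+u$ for $u\in H^r(\Omega)$, $r>\tha$, and for $u\in C^1(\ov\Omega)\cap H^{1,t}(\Omega;A)$, $t>-\ha$ \cite[Corollaries 6.11, 6.14]{M2}.

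The trace theorem behind \eqref{main} fails at $s=\ha$ and $s=\tha$. For the Laplacian, endpoint results follow from the area integral estimates of Dahlberg \cite{Da} and the work of Jerison and Kenig \cite{JK95}. (These estimates were disputed in \cite{AM}; the objections are answered in \cite{JK26}.) Behrndt, Gesztesy and Mitrea \cite{BGM} built an endpoint trace theory for the Laplace and Laplace--Beltrami operators on the $L_2$ solvability of boundary value problems, which is not available for general systems. Related estimates for null solutions are known for several classes of strongly elliptic systems: see \cite{DKPV,VV} for constant coefficients, \cite{MMT} for systems on manifolds, \cite{AA} for coefficients close to transversally independent ones, and \cite{DHM} for locally Lipschitz coefficients obeying a Carleson condition.

In this paper we establish \eqref{main} for $\ha\le s\le\tha$. Ellipticity is required only at the two endpoints, and only in the sense of Petrovsky. No symmetry, coercivity or solvability is assumed. For $\ha\le s<1$ the coefficients need only be multipliers in $H^{1-s}(\Omega)$, the condition used to define $Au$. For $1\le s<\tha$ they need only be bounded. For $s=\tha$ they may be multipliers in $H^\ha(\Omega)$ that are continuous at the boundary, or have a modulus of continuity $\omega$ with $\int_0^1\omega^2(r)\,dr/r<\infty$. The latter allows every positive H\"older exponent. For multiplier coefficients we show, in addition, that every pair in $H^1(\pO)\times L_2(\pO)$ occurs as Cauchy data at $s=\tha$.

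We then prove that $T^+u=T^+_cu$ whenever both exist, including the case $t=-\ha$, with no further condition on $A$. We also prove a density theorem for all $t\ge-\ha$ in which the H\"older exponent need not exceed $t+1$. Counterexamples show that the interval of $s$ and the integral condition on $\omega$ are optimal, and that \eqref{main} fails at $s=\tha$ for some discontinuous multipliers.

Section~\ref{S2} contains a criterion for a distribution to be the normal trace of a vector field, on which the endpoint results rest. It is stated in the adapted coordinates of Ne\v cas, Dahlberg, Kenig and Stein, see \cite{DKPV}. Section~\ref{S3} treats \eqref{main}. The quotient of averages used there is a continuous analogue of the adapted martingales of Coifman, Jones and Semmes \cite{CJS}. Section~\ref{S4} compares the canonical and classical co-normal derivatives, and the Appendix gives the counterexamples.

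\section{Sobolev spaces, multipliers and normal traces}\label{S2}

\subsection{Notations}

Throughout, $\Omega\subset\R^n$, $n\ge2$, is a bounded Lipschitz domain with outward normal $\nu$, and $\delta(x)={\rm dist}(x,\pO)$. Dual products are bilinear, and functions may be vector-valued. We use the following standard facts, see \cite[Chapter 3]{McL}, \cite[Section 1.4]{Gr} and \cite[Section 2]{M1}.

The closure $\wt H^s(\Omega)$ of $\D(\Omega)$ in $H^s(\R^n)$ consists of all elements supported in $\ov\Omega$, and is dual to $H^{-s}(\Omega)$. The restriction $\wt H^s(\Omega)\to H^s(\Omega)$ is injective for $s\ge-\ha$ and bijective for $|s|<\ha$. The set $\D(\Omega)$ is dense in $H^\ha(\Omega)$. The Hardy inequality $\|\delta^{-s}g\|_{L_2}\le C\|g\|_{H^s(\Omega)}$ holds for $0\le s<\ha$. For $\ha<s<\tha$ the trace operator $\gamma^+:H^s(\Omega)\to H^{s-\ha}(\pO)$ is bounded and onto, with kernel $\wt H^s(\Omega)$. With
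$$
Dg(x):=\Big(\int_\Omega\frac{|g(x)-g(z)|^2}{|x-z|^{n+1}}\,dz\Big)^{1/2},
$$
the expression $\|g\|_{L_2}+\|Dg\|_{L_2}$ is an equivalent norm in $H^\ha(\Omega)$. Adding $\|\delta^{-\ha}g\|_{L_2}$ gives one in $\wt H^\ha(\Omega)$.

For $0\le\sigma\le\ha$ let $M^\sigma$ be the class of bounded functions that are pointwise multipliers in $H^\sigma(\Omega)$. They are also multipliers in $\wt H^\sigma(\Omega)$ and, by duality, in $H^{-\sigma}(\Omega)$. By interpolation $M^\sigma$ decreases as $\sigma$ grows. It contains $C^\mu(\ov\Omega)$ for $\mu>\sigma$. Since $|g|Da\le D(ag)+\|a\|_{L_\infty}Dg$, we have
\begin{equation}\label{mult}
\|g\,Da\|_{L_2(\Omega)}\le C\|g\|_{H^\ha(\Omega)}\qquad\text{for }a\in M^\ha .
\end{equation}

\subsection{Boundary coordinates}

After a rigid motion, $\Omega$ coincides in a neighbourhood $\U$ of a given boundary point with $\Omega_\zeta=\{(y,x_n):x_n>\zeta(y)\}$, where $L:=\|\nabla\zeta\|_{L_\infty(\R^{n-1})}<\infty$. Put $\eta=(\nabla\zeta,-1)$, so that $\nu\,dS=\eta\,dy$. We identify a boundary function $w$ with $w(y,\zeta(y))$, and a co-normal derivative with the distribution in $y$ that has the same action.

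For $\psi\in\mathcal S(\R^{n-1})$ let $\psi_\rho=\rho^{1-n}\psi(\cdot/\rho)$. Let $\varphi$ be the standard Gaussian density and $Pg(y,\rho)=P_\rho g(y):=\varphi_\rho*g(y)$. Then $\pa_\rho Pg=\rho\Delta_yPg$. Take $\lambda=1+C_nL$ with $C_n$ so large that $J:=\lambda+\pa_\rho P\zeta\ge1$. The formula
$$x=(y,\lambda\rho+P_\rho\zeta(y)),\qquad y\in\R^{n-1},\ \rho>0,$$
defines bi-Lipschitz coordinates $(y,\rho)$ in $\Omega_\zeta$, smooth in the interior, with
\begin{equation}\label{coord}
dx=J\,dy\,d\rho,\qquad\nabla\rho=-J^{-1}P\eta,\qquad\rho|\nabla^2\rho|\le C .
\end{equation}
Thus $|\nabla g|$ and $|\nabla g|+\rho|\nabla^2g|$ each have the same size in both coordinate systems.

We take $\U$ so thin that $\rho<1$ in $\Omega\cap\U$. On compact subsets of $\U$ we have $\rho\simeq\delta$. Below, $\chi\in\D(\U)$ equals $1$ near the graph of $\zeta$ over a compact set $\Sigma\subset\R^{n-1}$, and $\chi_1\in\D(\U)$ equals $1$ near $\supp\chi$. Functions supported in $\U$ are regarded as defined on both $\Omega$ and $\Omega_\zeta$. Put
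$$\tn{g}^2:=\int_0^1\!\int_{\R^{n-1}}|g(y,\rho)|^2\,dy\,\frac{d\rho}\rho ,$$
and let $g^*$ be the non-tangential maximal function of $g$. The Plancherel theorem, the Carleson measure estimate for bounded functions and the maximal theorem \cite[Chapters II and IV]{St} give, for $k=1,2$,
\begin{equation}\label{LP}
\tn{\rho^k\nabla^kPV}+\|(PV)^*\|_{L_2}\le C\|V\|_{L_2},\qquad
\tn{\,\rho^k|\nabla^kP\eta|\,g\,}\le CL\|g^*\|_{L_2}.
\end{equation}

\begin{lemma}\label{Lw}
(i) If $g\in H^1_{\rm loc}(\Omega_\zeta)$ vanishes for $\rho\ge1$, then $\|g\|_{H^\ha(\Omega_\zeta)}\le C(\tn{\rho g}+\tn{\rho\nabla g})$.

(ii) For $g\in H^\ha(\Omega_\zeta)$ we have $\tn{1_{\{\rho<1/2\}}\,g/\log\rho}\le C\|g\|_{H^\ha(\Omega_\zeta)}$.

(iii) Let $\alpha\in C^1(0,\infty)$ be constant for $\rho\ge\ha$, with $|\alpha|+|\alpha'\rho\log\rho|\le C_1$. Then $\alpha(\rho)$ is a multiplier in $H^\ha(\Omega_\zeta)$ of norm at most $CC_1$.
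\end{lemma}
\begin{proof}
Bi-Lipschitz maps preserve $H^\ha$, so we work in the coordinates $(y,\rho)$. For (i), apply the trace theorem on the face $r=0$ to $g(y,\rho+r)\in H^1(\{\rho>0,r>0\})$.

Next write $g(y,\rho)=\hat g(y,(\rho,0))$, where $\hat g(y,z)\in H^1(\R^{n-1}\times\R^2)$ has norm at most $C\|g\|_{H^\ha}$. The planar Hardy--Leray inequality gives
$$\iint_{|z|<1/2}\frac{|\hat g|^2}{|z|^2\log^2|z|}\,dz\,dy\le C\|\hat g\|^2_{H^1}.$$
Hence $\alpha(|z|)\hat g\in H^1$, and its trace gives (iii). For (ii), combine the same inequality with the bound $|g(y,\rho)|^2\le C\int_0^{2\pi}(|\hat g|^2+|\pa_\theta\hat g|^2)\,d\theta$ on the circle $|z|=\rho$.
\end{proof}

Fix a non-increasing $h\in C^\infty(\R)$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $k\ge1$ put $\rho_k=\exp(-e^k)$ and $h_k(\rho)=h(\log\log\frac1\rho-k)$, continued by $1$ for $\rho\ge\rho_k$. Then $h_k$ grows from $0$ to $1$ on $[\rho_{k+1},\rho_k]$, and
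\begin{equation}\label{hk}
\rho|h_k'|+\rho^2|h_k''|\le\frac C{|\log\rho|},\qquad h_kg\to g\ \text{ in }H^\ha(\Omega_\zeta)\ \text{ for all }g\in H^\ha(\Omega_\zeta).
\end{equation}
The convergence follows from Lemma~\ref{Lw}(iii) and the density of $\D(\Omega_\zeta)$.

\subsection{Normal traces of vector fields}

For $x\in\Omega_\zeta$ and $\rho=\rho(x)$ let
$$\osc g(x):=\rho^{-n}\int_{\Omega_\zeta}\Big(1+\frac{|z-x|}\rho\Big)^{-n-2}|g(z)-g(x)|\,dz .$$
By the Cauchy--Schwarz inequality $\osc g\le C\rho^\ha Dg$, with $D$ taken over $\Omega_\zeta$. Therefore
\begin{equation}\label{osc}
\tn{\osc g}\le C\|g\|_{H^\ha(\Omega_\zeta)} .
\end{equation}

\begin{lemma}\label{Lnt}
For a vector field $F\in L_2(\Omega_\zeta)$ and $\tau\in H^{-\ha}(\R^{n-1})$ define $f\in H^{-1}(\R^n)$ by
$$\langle f,v\rangle=\langle\tau,\gamma^+v\rangle-\int_{\Omega_\zeta}F\cdot\nabla v\,dx .$$
For $\psi\in\mathcal S(\R^{n-1})$ put $R_\psi(y,\rho)=\psi_\rho*\tau(y)-(\psi_\rho*\eta)(y)\cdot F(y,\rho)$.

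(i) If $f\in H^{-\ha}(\R^n)$, then $|R_\psi|\le R+C\osc F$, where $\tn{R}\le C\|f\|_{H^{-\ha}}$.

(ii) If $F\in H^\ha(\Omega_\zeta)$ and $\tn{R_\varphi}<\infty$, then $f\in H^{-\ha}(\R^n)$ and $\|f\|_{H^{-\ha}}\le C(\|F\|_{H^\ha}+\tn{R_\varphi})$.

The constants depend only on $n$, $\psi$ and an upper bound for $L$.
\end{lemma}
\begin{proof}
Let $f^\circ$ be the pull-back of $f$ by $Y(y,r)=(y,\zeta(y)+r)$. This map is bi-Lipschitz and preserves measure, so it preserves $H^{-1}$ and $H^{-\ha}$. Take $\theta\in\D(-1,1)$ with integral $1$, and put $\theta_\rho=\rho^{-1}\theta(\cdot/\rho)$ and $\Psi_\rho=\psi_\rho\otimes\theta_\rho$. By the Plancherel theorem,
\begin{equation}\label{Pl}
\int_0^1\|\Psi_\rho*f^\circ\|^2_{L_2(\R^n)}\,d\rho\le C\|f\|^2_{H^{-\ha}},
\end{equation}
and for $\psi=\varphi$ the two sides are equivalent.

We have $\Psi_\rho*f^\circ(y,r)=\langle f,v\rangle$ with $v(z)=\psi_\rho(y-z')\theta_\rho(r-z_n+\zeta(z'))$, and
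$$|\nabla v(z)|\le C\rho^{-n-1}(1+|z-Y(y,r)|/\rho)^{-n-2}.$$
For a constant field $F_0$, the Gauss formula gives $\int_{\Omega_\zeta}F_0\cdot\nabla v=\theta_\rho(r)(\psi_\rho*\eta)(y)\cdot F_0$. Choose $F_0=F(x)$, where $x$ is the point with coordinates $(y,\rho)$ if $r<\rho$, and $x=Y(y,r)$ if $r\ge\rho$. Then
\begin{equation}\label{split}
\Psi_\rho*f^\circ(y,r)=\theta_\rho(r)R_\psi(y,\rho)-I,\qquad I=\int_{\Omega_\zeta}(F-F_0)\cdot\nabla v\,dz .
\end{equation}
For $r\le-\rho$ we have $I=0$, and for $|r|<\rho$ we have $|I|\le C\rho^{-1}\osc F(y,\rho)$. Taking the norm of \eqref{split} in $L_2(-\rho,\rho)$ gives (i) with $R=C\rho^\ha\|\Psi_\rho*f^\circ(y,\cdot)\|_{L_2(\R)}$, by \eqref{Pl}.

For $r\ge\rho$ the Cauchy--Schwarz inequality gives
$$\int_0^r|I|^2\,d\rho\le C\int_0^\infty\!\!\int_{\Omega_\zeta}\frac{|F(z)-F(x)|^2}{(\rho+|z-x|)^{n+2}}\,dz\,d\rho\le C\,DF(x)^2 .$$
Together with the bound for $|r|<\rho$ and \eqref{osc}, this yields $\int_0^1\|I\|^2_{L_2(\R^n)}d\rho\le C\|F\|^2_{H^\ha}$. Now (ii) follows from \eqref{split} and the equivalence in \eqref{Pl}.
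\end{proof}

\section{Canonical co-normal derivative in the closed range}\label{S3}

\subsection{PDE systems and the open range}

We consider the operator
$$
Au=-\sum_{i=1}^n\pa_iF_i(u)+\sum_{j=1}^nb_j\pa_ju+cu,\qquad F_i(u)=\sum_{j=1}^na_{ij}\pa_ju+d_iu,
$$
whose coefficients are bounded measurable complex $m\times m$ matrices. {\em Whenever $A$ acts on $H^s(\Omega)$ with $s<1$, we assume that $a,b\in M^{1-s}$.} The form
$$\E(u,v)=\sum_i\langle F_i(u),\pa_iv\rangle_\Omega+\Big\langle\sum_jb_j\pa_ju+cu,\,v\Big\rangle_\Omega$$
is then bounded on $H^s(\Omega)\times H^{2-s}(\Omega)$ for $\ha<s\le1$, and on $H^\ha(\Omega)\times\wt H^\tha(\Omega)$ for $s=\ha$. Taking $v\in\D(\Omega)$ defines the distribution $Au$.

The operators of \cite{M1,M2} have $d=0$. We allow $d$ so that the class contains the transposed operator $A^\top$, whose flux is $F^\top_j(v)=\sum_ia_{ij}^\top\pa_iv+b_j^\top v$. We call $A$ {\em elliptic} if it is uniformly elliptic in the sense of Petrovsky:
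$$\Big|\Big(\sum_{i,j}a_{ij}(x)\xi_i\xi_j\Big)^{-1}\Big|\le C_0|\xi|^{-2}\qquad\text{for a.e. }x\in\Omega\text{ and all }\xi\in\R^n\setminus\{0\}.$$

\begin{definition}[cf.\ \cite{M1,M2}]
For $s\ge\ha$ and $t\ge-\ha$, the space $H^{s,t}(\Omega;A)$ consists of those $u\in H^s(\Omega)$ for which $Au$ has an extension $\tilde Au\in\wt H^t(\Omega)$, necessarily unique. It is normed by $\|u\|_{H^s(\Omega)}+\|\tilde Au\|_{\wt H^t(\Omega)}$. For $\ha<s\le1$ the canonical co-normal derivative is defined by
\begin{equation}\label{G1}
\langle T^+u,\gamma^+v\rangle_\pO=\E(u,v)-\langle\tilde Au,v\rangle_\Omega,\qquad v\in H^{2-s}(\Omega).
\end{equation}
For $s>1$ it is defined through the inclusion in $H^{1,t}(\Omega;A)$. The corresponding operator for $A^\top$ is denoted by $T^+_\top$.
\end{definition}

The right hand side of \eqref{G1} vanishes on $\wt H^{2-s}(\Omega)=\ker\gamma^+$. So $T^+u$ is well defined, and it does not depend on $s$.

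\begin{theorem}\label{Topen}
Operator \eqref{main} is continuous for $\ha<s<\tha$. In particular, bounded coefficients suffice for $1\le s<\tha$.
\end{theorem}
\begin{proof}
For $s\le1$ this follows from \eqref{G1}, as in \cite{M1}. Let $1<s<\tha$. For $w\in H^\ha(\R^{n-1})$ supported in $\Sigma$ put $v=\chi Pw\in H^1(\Omega)$. The Plancherel theorem and Lemma~\ref{Lw}(i) give
$$\|\delta^{s-1}\nabla v\|_{L_2}+\|v\|_{H^\ha(\Omega)}\le C\|w\|_{H^{\tha-s}} .$$
By the Hardy inequality, $\|\delta^{1-s}F(u)\|_{L_2}\le C\|u\|_{H^s(\Omega)}$. Insert these bounds in \eqref{G1} and use a partition of unity.
\end{proof}

\subsection{The endpoint $s=3/2$}

For $\xi\in\R^n$ and $G=(G_1,\dots,G_n)$, $G_j\in\mathbb C^m$, put
$$N(a,\xi)G:=\Big(\xi_1G_n-\xi_nG_1,\ \dots,\ \xi_{n-1}G_n-\xi_nG_{n-1},\ \sum_{i,j}\xi_ia_{ij}G_j\Big).$$
This square matrix is linear in $\xi$. If $\xi_n=-1$, the equation $N(a,\xi)G=V$ is equivalent to
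$$G_j=V_j-\xi_jG_n\quad(j<n),\qquad\Big(\sum_{i,j}a_{ij}\xi_i\xi_j\Big)G_n=\sum_i\sum_{j<n}\xi_ia_{ij}V_j-V_n .$$
Hence for elliptic $A$ the matrices $N(a(x),P\eta)$ have uniformly bounded inverses.

\begin{theorem}\label{T32}
Let $A$ be elliptic, and let one of the following conditions hold:

(a) $a,d\in M^\ha$, and $a$ has a limit at every point of $\pO$;

(b) $a,d\in M^\ha$, and $\pO$ is of class $C^1$;

(c) $a$ and $d$ have a concave modulus of continuity $\omega$ with $\int_0^1\omega^2(r)\,dr/r<\infty$.

\noindent Then $(\gamma^+,T^+):H^{\tha,-\ha}(\Omega;A)\to H^1(\pO)\times L_2(\pO)$ is continuous.
\end{theorem}
\begin{proof}
Fix $x_0\in\pO$ and a chart with $\chi=1$ near $x_0$ and $\rho<\rho_0$ on $\supp\chi$. Let $a^0=a(x_0)$ in cases (a) and (c), and let $a^0$ be any essential value of $a$ in case (b). Put $\varpi=\omega(\rho)1_{\{\rho<\rho_0\}}$ in case (c), and $\varpi=0$ otherwise. Set
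$$\kappa=\|a-a^0\|_{L_\infty(\Omega\cap\supp\chi)}+\sup\varpi,\qquad\kappa_1=\Big(\int_0^1\varpi^2\,\frac{d\rho}\rho\Big)^{1/2}.$$
Both $\kappa L+\kappa_1$ and $\sup\varpi$ can be made arbitrarily small: in (a) and (c) by shrinking $\supp\chi$, and in (b) by taking a chart with small $L$. Constants $C$ below do not depend on these choices, while constants $C'$ may. Write $K=\|u\|_{H^{\tha,-\ha}(\Omega;A)}$ and $\beta=\rho|\nabla_yP\eta|\le CL$.

\paragraph{Step (i).} Put $G=\chi\nabla u$ and $g=|\chi u|$. Define the compactly supported distribution $V\in H^{-\ha}(\R^{n-1})$ by
$$V_j=\chi\,\pa_{y_j}\gamma^+u\quad(j<n),\qquad V_n=\chi T^+u .$$
It suffices to prove that $\|V\|_{L_2}\le C'K$.

Let $w=\gamma^+(\chi u)$. Both $(\chi u)(\cdot,\rho)-w$ and $P_\rho w-w$ have $L_2$ norm at most $C'K\rho^\ha$. By \eqref{LP} this gives $\tn{(\beta+\varpi)g}\le C'K$.

Apply Lemma~\ref{Lnt}(i) to the fields $G_ne_j-G_je_n$ with $\tau=V_j$, $j<n$, and to the field $\chi F(u)$ with $\tau=V_n$. For the former, $f$ is the zero extension of $\pa_j\chi\,\pa_nu-\pa_n\chi\,\pa_ju$. This is the Gauss formula for smooth $u$, and it extends to $H^1(\Omega)$ by continuity. For the latter, \eqref{G1} shows that $f+\chi\tilde Au\in L_2$. In all cases $\|f\|_{H^{-\ha}}\le C'K$.

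The fields have $H^\ha$ norm at most $C'K$, except for $\chi F(u)$ in case (c). There the inequality $\omega(r\rho)\le(1+r)\omega(\rho)$ gives
$$\osc(\chi F(u))\le C\big(\osc G+\osc(\chi u)+\varpi|G|+\varpi g\big).$$
Take $\psi=\varphi$ and $\psi=\pa_k\varphi$, and use \eqref{osc}. We obtain a function $R\ge(\beta+\varpi)g$ with $\tn{R}\le C'K$ such that
\begin{align}
|PV-N(a,P\eta)G|&\le R+Cg+C\varpi|G|,\label{r0}\\
|\rho\,\pa_{y_k}PV-N(a,\rho\,\pa_{y_k}P\eta)G|&\le R+C\varpi|G|,\qquad k<n.\label{r1}
\end{align}

\paragraph{Step (ii).} Put $B=N(a^0,P\eta)$ and $Z=B^{-1}PV$. If $\sup\varpi$ is small, \eqref{r0} gives first $|G|\le C(|Z|+R+g)$ and then $|G-Z|\le C(\kappa|Z|+R+g)$. Since
$$B\,\pa_{y_k}Z=\pa_{y_k}PV-N(a^0,\pa_{y_k}P\eta)Z,$$
inequality \eqref{r1} implies
\begin{equation}\label{gradZ}
\rho|\nabla_yZ|\le C\big(R+(\varpi+\kappa\beta)|G|+\beta|G-Z|\big)\le C\big(R+(\varpi+\kappa\beta)|Z|\big).
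\end{equation}

\paragraph{Step (iii).} Fix $0<\epsilon<\ha$, and let $\tn{\cdot}_\epsilon$ be the norm restricted to $\epsilon<\rho<1$. Each $Z(\cdot,\rho)$ is a Schwartz function, so $z:=\|Z(\cdot,\epsilon)\|_{L_2}$ and $S:=\tn{\rho\nabla_yZ}_\epsilon$ are finite.

For $\rho>\epsilon$ we have $P_\rho V=P_{\sqrt{\rho^2-\epsilon^2}}P_\epsilon V$. Hence $\|Z(\cdot,\rho)\|_{L_2}\le Cz$, and $(1_{\{\rho\ge2\epsilon\}}Z)^*$ is dominated by the Hardy--Littlewood maximal function of $P_\epsilon V$. Using \eqref{LP} for $\rho\ge2\epsilon$ and the bound $\beta\le CL$ for $\rho<2\epsilon$, we get $\tn{\beta Z}_\epsilon\le CLz$. Then \eqref{gradZ} gives
\begin{equation}\label{Sest}
S\le C'K+C(\kappa L+\kappa_1)z .
\end{equation}

Both $B$ and $BZ$ are annihilated by $\pa_\rho-\rho\Delta_y$, because $N$ is linear in $\xi$. Therefore
$$\pa_\rho Z=\rho\Delta_yZ+2\rho\sum_{k<n}B^{-1}(\pa_{y_k}B)\,\pa_{y_k}Z .$$
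Multiplying by $\ov Z$ and integrating over $\R^{n-1}\times(\epsilon,1)$, we obtain
$$z^2\le\|Z(\cdot,1)\|^2_{L_2}+2S^2+CS\tn{\beta Z}_\epsilon\le C'K^2+2S^2+CSz .$$
For small $\kappa L+\kappa_1$ this and \eqref{Sest} give $z\le C'K$. Thus $\|P_\epsilon V\|_{L_2}\le C'K$ uniformly in $\epsilon$, and the claim follows as $\epsilon\to0$.
\end{proof}

\subsection{Functions with prescribed Cauchy data}

\begin{lemma}\label{Ljet}
Let $a,d\in M^\ha$, and let $w\in H^\ha(\R^{n-1})$ and $\tau\in H^{-\ha}(\R^{n-1})$ be supported in $\Sigma$. Let $Z=(Z_1,\dots,Z_n)$ be smooth in $\Omega$ near $\supp\chi$ and satisfy
\begin{equation}\label{tang}
Z_j+Z_n\,\pa_{y_j}P\zeta=\pa_{y_j}Pw,\qquad j<n .
\end{equation}
Suppose that $\tn{e}<\infty$, where $e=0$ outside $\supp\chi$, and on this set
$$e=\rho^\ha|Z|+\rho|\nabla Z|+\rho^2|\nabla^2Z|+\Big|P\tau-\sum_iP\eta_i\Big(\sum_ja_{ij}Z_j+d_iPw\Big)\Big| .$$
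Then $u=\chi(Pw+\lambda\rho Z_n)$ belongs to $H^{\tha,-\ha}(\Omega;A)$, with $\gamma^+u=w$, $T^+u=\tau$ and
\begin{equation}\label{jet}
\|u\|_{H^{\tha,-\ha}(\Omega;A)}+\tn{P\tau-P\eta\cdot F(u)}\le C\big(\tn{e}+\|w\|_{H^\ha}+\|\tau\|_{H^{-\ha}}\big).
\end{equation}
\end{lemma}
\begin{proof}
Let $v=Pw+\lambda\rho Z_n$. By \eqref{tang} and its $y$-derivatives,
\begin{align*}
{\rm d}v-\sum_{j\le n}Z_j\,{\rm d}x_j&=\rho(\Delta_yPw-Z_n\Delta_yP\zeta)\,{\rm d}\rho+\lambda\rho\,{\rm d}Z_n\\
&=\rho\sum_{j<n}\big(\pa_{y_j}Z_j+\pa_{y_j}P\zeta\;\pa_{y_j}Z_n\big)\,{\rm d}\rho+\lambda\rho\,{\rm d}Z_n .
\end{align*}
Hence $|\nabla_xv-Z|+\rho|\nabla_x^2v|\le Ce$ on $\supp\chi$. So $u\in H^1(\Omega)$, and Lemma~\ref{Lw}(i), applied to $\nabla u$, gives $u\in H^\tha(\Omega)$. Since $(u-\chi Pw)/\delta\in L_2$, we have $\gamma^+u=w$. Further, $F(u)\in H^\ha(\Omega)$ and
$$|P\tau-P\eta\cdot F(u)|\le Ce+|(1-\chi)P\tau|+C|\nabla\chi|\,|Pw| .$$
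The last two terms vanish near $\Sigma\times\{0\}$. By Gaussian decay their $L_2$ norms in $y$ are at most $C\rho(\|\tau\|_{H^{-\ha}}+\|w\|_{L_2})$.

Lemma~\ref{Lnt}(ii) now shows that $\phi\mapsto\E(u,\phi)-\langle\tau,\gamma^+\phi\rangle$ is bounded on $H^\ha(\R^n)$. This functional is supported in $\ov\Omega$ and extends $Au$. It is therefore $\tilde Au$, and $T^+u=\tau$. The estimates used give \eqref{jet}.
\end{proof}

\begin{theorem}\label{Tlift}
Let $A$ be elliptic and $a,d\in M^\ha$.

(i) There is a bounded linear operator $H^1(\pO)\times L_2(\pO)\to H^{\tha,-\ha}(\Omega;A)$, $(w,\tau)\mapsto u$, such that $\gamma^+u=w$ and $T^+u=\tau$.

(ii) $\{u\in H^{\tha,-\ha}(\Omega;A):\gamma^+u=0,\ T^+u=0\}=\wt H^\tha(\Omega)$.
\end{theorem}
For the Laplacian, a statement of type (ii) appears in \cite{AM}.
\begin{proof}
(i) By a partition of unity we may assume that the data are supported in $\Sigma$. Put $W=(\nabla w,\tau,w)\in L_2(\R^{n-1})$. For $\xi_n=-1$ and $|\xi|\le1+L$, let $\Theta(x,\xi)$ be the matrix taking $(V,p)\in\mathbb C^{mn}\times\mathbb C^m$ to the solution $G$ of
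$$N(a(x),\xi)G+\Big(0,\dots,0,\sum_i\xi_id_i(x)p\Big)=V .$$
By ellipticity, $\Theta$ and its $\xi$-derivatives are bounded and are Lipschitz functions of $(a(x),d(x))$.

Take a mollifier $\theta_0$ supported in the unit ball, and $\varkappa>0$ with $\varkappa\rho\le\delta/2$ near $\supp\chi$. Put
$$\Theta^\sharp(x,\xi)=\int\theta_0(z)\,\Theta(x+\varkappa\rho(x)z,\xi)\,dz,\qquad Z=\Theta^\sharp(x,P\eta)\,PW .$$
The averaging kernel has integral $1$, and by \eqref{coord} its $x$-derivatives of order $k\le2$ are $O(\rho^{-n-k})$. Therefore
$$|\Theta^\sharp-\Theta|+\rho|\nabla_x\Theta^\sharp|+\rho^2|\nabla_x^2\Theta^\sharp|\le C\min\{1,\rho^\ha(Da+Dd)\},$$
and the same holds for the $\xi$-derivatives. The first $n-1$ equations for $G$ do not involve $x$, so they survive the averaging, and \eqref{tang} holds. By the chain rule, the function $e$ of Lemma~\ref{Ljet} satisfies
$$e\le C\sum_{k=1}^2\rho^k\big(|\nabla^kPW|+|\nabla^kP\eta|\,|PW|\big)+C\rho^\ha(1+Da+Dd)\,|\chi_1PW| .$$
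Lemma~\ref{Lw}(i) and \eqref{LP} give $\|\chi_1PW\|_{H^\ha(\Omega)}\le C\|W\|_{L_2}$. So \eqref{LP} and \eqref{mult} yield $\tn{e}\le C\|W\|_{L_2}$, and Lemma~\ref{Ljet} applies.

(ii) Let the Cauchy data of $u$ vanish. The derivation of \eqref{r0} with $\varpi=0$ used only $a,d\in M^\ha$. In its notation $V=0$, so $|G|\le C(R+g)$, and $\tn{g}<\infty$ because $\gamma^+u=0$. Thus $\delta^{-\ha}\nabla u\in L_2(\Omega)$, which gives $\nabla u\in\wt H^\ha(\Omega)$ and $u\in\wt H^\tha(\Omega)$.

Conversely, if $u\in\wt H^\tha(\Omega)$, then $F(u)\in\wt H^\ha(\Omega)$. So $\E(u,\cdot)$ is bounded on $H^\ha(\Omega)$. It equals $\tilde Au$, and $T^+u=0$.
\end{proof}

In cases (a) and (b) of Theorem~\ref{T32}, the Cauchy data operator thus induces an isomorphism of $H^{\tha,-\ha}(\Omega;A)/\wt H^\tha(\Omega)$ onto $H^1(\pO)\times L_2(\pO)$.

\subsection{The endpoint $s=1/2$ and the second Green identity}

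For $s=\ha$ the form in \eqref{G1} is not defined, and the second Green identity takes its place. The coefficients need not be continuous.

\begin{theorem}\label{T12}
Let $A$ be elliptic and $a,b\in M^\ha$. For each $u\in H^{\ha,-\ha}(\Omega;A)$ there is a unique pair $(\gamma^+u,T^+u)\in L_2(\pO)\times H^{-1}(\pO)$ such that
\begin{equation}\label{G2}
\langle u,\tilde A^\top v\rangle_\Omega-\langle\tilde Au,v\rangle_\Omega=\langle T^+u,\gamma^+v\rangle_\pO-\langle\gamma^+u,T^+_\top v\rangle_\pO
\end{equation}
for all $v\in H^{\tha,-\ha}(\Omega;A^\top)$ with Cauchy data in $H^1(\pO)\times L_2(\pO)$. The resulting operator \eqref{main} is continuous for $s=\ha$. If $u\in H^s(\Omega)$ for some $s>\ha$, this pair is the one defined earlier.
\end{theorem}
\begin{proof}
Theorem~\ref{Tlift} applies to $A^\top$. Suppose that the Cauchy data of $v$ vanish, so that $v\in\wt H^\tha(\Omega)$. Then $\langle u,\tilde A^\top v\rangle=\E(u,v)$ for $u\in H^1(\Omega)$, and by continuity for $u\in H^\ha(\Omega)$. Also $\langle\tilde Au,v\rangle=\E(u,v)$, by the density of $\D(\Omega)$ in $\wt H^\tha(\Omega)$.

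Hence the left hand side of \eqref{G2} depends only on the Cauchy data of $v$. By Theorem~\ref{Tlift}(i) it is a linear functional on all of $H^1(\pO)\times L_2(\pO)$, of norm at most $C\|u\|_{H^{\ha,-\ha}(\Omega;A)}$. This proves existence, uniqueness and continuity.

Let $\ha<s\le1$. The identity $\langle\gamma^+u,T_\top^+v\rangle=\E(u,v)-\langle u,\tilde A^\top v\rangle$ extends by continuity from $u\in H^1(\Omega)$ to $u\in H^s(\Omega)$. Subtracting it from \eqref{G1} shows that the earlier pair satisfies \eqref{G2}.
\end{proof}

\section{Classical and canonical co-normal derivatives}\label{S4}

\begin{definition}
The classical co-normal derivative of $u$ exists if $F(u)\in L_1(\Omega)$ and, for some $F^+\in L_1(\pO)$,
\begin{equation}\label{cl}
\lim_{\epsilon\to0}\int_\pO\epsilon^{-n}\int_{\{z\in\Omega:\,|z-x|<\epsilon\}}|F(u)(z)-F^+(x)|\,dz\,dS(x)=0 .
\end{equation}
We then put $T_c^+u=\nu\cdot F^+$.
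\end{definition}

Property \eqref{cl} holds, with the usual trace, for fields from $C(\ov\Omega)$, $W^1_1(\Omega)$ or $H^r(\Omega)$, $r>\ha$. It is preserved under multiplication by functions from $C(\ov\Omega)$. So the definition includes both cases considered in \cite{M1,M2}.

\begin{theorem}\label{Tco}
Let $\ha\le s\le\tha$ and $u\in H^{s,-\ha}(\Omega;A)$, with $A$ elliptic if $s=\ha$. If $T_c^+u$ exists, then $T^+u=T_c^+u$, that is, they act identically on the traces of functions from $\D(\R^n)$.

Moreover, for $s=\ha$, whether or not $T^+_cu$ exists, the averages $\int h_k'(\rho)u(\cdot,\rho)\,d\rho$ converge to $\gamma^+u$ as distributions in the interior of $\Sigma$.
\end{theorem}
\begin{proof}
Let $w$ be the trace of a function from $\D(\U)$, with $\supp w\subset\Sigma$. We first find $v\in C(\ov\Omega)\cap C^\infty(\Omega)$, compactly supported in $\U$ and with trace $w$, such that
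\begin{equation}\label{lim}
\langle T^+u,w\rangle=-\lim_{k\to\infty}\langle F(u),v\nabla h_k\rangle_\Omega .
\end{equation}
If $s>\ha$, we may assume $s\le1$ and take $v\in\D(\U)$. By \eqref{hk}, $h_kv\to v$ and $h_k\nabla v\to\nabla v$ in $H^\ha(\Omega)$. Passing to the limit in $\langle\tilde Au,h_kv\rangle=\E(u,h_kv)$ gives \eqref{lim}.

If $s=\ha$, take a smooth $\tau$ supported in $\Sigma$. Let $v=\chi(Pw+\lambda\rho Z_n)$ be the function constructed for $A^\top$ and $(w,\tau)$ in Theorem~\ref{Tlift}. Here $Z$ and $\rho\nabla Z$ are bounded, so $v\in C(\ov\Omega)$. By \eqref{G2}, \eqref{hk} and the Leibniz rule,
\begin{align*}
\langle T^+u,w\rangle-\langle\gamma^+u,\tau\rangle&=\lim_{k\to\infty}\big[\E(h_k\chi_1u,v)-\E(u,h_kv)\big]\\
&=\lim_{k\to\infty}\Big[\int_\Omega u\,F^\top(v)\cdot\nabla h_k\,dx-\langle F(u),v\nabla h_k\rangle_\Omega\Big].
\end{align*}
By \eqref{coord} the integral equals $-\iint h_k'\,\chi_1u\;P\eta\cdot F^\top(v)\,dy\,d\rho$. By Lemma~\ref{Lw}(ii), replacing $P\eta\cdot F^\top(v)$ with $P\tau$ changes it by at most
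$$C\|u\|_{H^\ha(\Omega)}\tn{1_{\{\rho<\rho_k\}}(P\tau-P\eta\cdot F^\top(v))},$$
which tends to zero by \eqref{jet}. Taking $\tau=0$ gives \eqref{lim}.

Taking $w=0$ instead, we have $|v\nabla h_k|+\rho|\nabla(v\nabla h_k)|\le C1_{\{\rho<\rho_k\}}/|\log\rho|$. So $v\nabla h_k\to0$ in $\wt H^\ha(\Omega)$ by Lemma~\ref{Lw}(i). Since $P\tau=\tau+O(\rho)$, this proves the last claim of the theorem.

Finally, suppose that \eqref{cl} holds. By \eqref{coord},
$$-\langle F(u),v\nabla h_k\rangle_\Omega=\iint h_k'(\rho)\,v\;P\eta\cdot F(u)\,dy\,d\rho .$$
Let $\ell(\rho)$ be the integral of $|F(u)(y,\rho)-F^+(y)|$ over those $y$ for which $(y,\rho)\in\supp v$. Condition \eqref{cl} and the continuity of translations in $L_1$ give $\epsilon^{-1}\int_0^\epsilon\ell\,d\rho\to0$. The function $h_k'$ is at most $Ce^{-k}/\rho$ and is supported in $O(e^k)$ dyadic intervals below $\rho_k$. Hence $\int h_k'\ell\,d\rho\to0$, and we may replace $F(u)$ by $F^+$. As $\rho\to0$, $vP\eta\to w\eta$ boundedly and almost everywhere. Since $h_k'\ge0$ has integral $1$, \eqref{lim} gives $\langle T^+u,w\rangle=\int w\,\eta\cdot F^+dy$. A partition of unity completes the proof.
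\end{proof}

For H\"older exponents below $\ha$, smooth functions need not belong to $H^{s,t}(\Omega;A)$. Classical solutions are nevertheless dense.

\begin{theorem}\label{Tden}
Let $\ha\le s\le\tha$, $t\ge-\ha$ and $\mu>|s-1|$. Let $A$ be elliptic, with $a,d\in C^\mu(\ov\Omega)$, and also $b\in C^\mu(\ov\Omega)$ if $s<1$. Then the functions $u\in C^1(\ov\Omega)\cap H^s(\Omega)$ with $Au\in\D(\Omega)$ are dense in $H^{s,t}(\Omega;A)$. Consequently $T^+$ is the unique continuous extension of $T_c^+$ from these functions.
\end{theorem}
\begin{proof}
We may assume $\mu<1$. Extend the coefficients to $\R^n$ in the same classes, and take a smooth bounded domain $\Omega'\supset\ov\Omega$ on whose closure $A$ is elliptic.

\paragraph{Step (i).} We freeze the coefficients in the usual way. Fix $\mu'\in(|s-1|,\mu)$. For $x_0\in\ov{\Omega'}$ let $a^r=a(x_0)+\phi_r(a-a(x_0))$, where $\phi_r$ is a standard cut-off at scale $r$ about $x_0$. Then $\|a^r-a(x_0)\|_{C^{\mu'}}=O(r^{\mu-\mu'})$. On a large torus put $A_0=-\sum\pa_ia^r_{ij}\pa_j+\Pi$, where $\Pi$ is the mean value.

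Functions from $C^{\mu'}$ are multipliers in the Bessel potential spaces $H_p^\sigma$ for $|\sigma|<\mu'$, $1<p<\infty$. By the Mikhlin theorem and a Neumann series, $A_0$ and $A_0^\top$ are isomorphisms $H_p^{\sigma+1}\to H_p^{\sigma-1}$ when $r$ is small. This holds, with compatible inverses, for any given finite set of such pairs $(p,\sigma)$.

For $\phi$ supported where $\phi_r=1$, the differences $A_0\phi-\phi A$ and $A_0^\top\phi-\phi A^\top$ are of order at most one. A partition of unity therefore gives, for small $\epsilon>0$,
$$\|v\|_{H^{2-s}}\le C\big(\|A^\top v\|_{H^{-s}}+\|v\|_{H^{2-s-\epsilon}}\big),\qquad v\in\wt H^{2-s}(\Omega').$$
By compactness and duality, $A:H^s(\Omega')\to H^{s-2}(\Omega')$ has closed range of finite codimension.

Next let $U\in H^s(\Omega')$ and $AU\in L_\infty$. Inverting $A_0$ on $\phi U$ gives first $U\in H^1_{\rm loc}$. Finitely many repetitions, with the Sobolev embedding, give $U\in H^1_{p,\rm loc}$ for any $p<\infty$. One more gives $U\in H^{1+\sigma}_{p,\rm loc}$ with $n/p<\sigma<\mu'$. Thus $U\in C^1(\Omega')$.

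\paragraph{Step (ii).} Extend $u\in H^{s,t}(\Omega;A)$ to $U\in H^s(\R^n)$, and put $\Omega^-=\R^n\setminus\ov\Omega$. Then $g:=AU-\tilde Au\in\wt H^{s-2}(\Omega^-)$. Consider the pairs in $\wt H^t(\Omega)\times\wt H^{s-2}(\Omega^-)$ whose sum, restricted to $\Omega'$, lies in $AH^s(\Omega')$. They form a closed subspace of finite codimension, so the dense subspace $\D(\Omega)\times\D(\Omega^-)$ meets it in a dense set.

Choose such pairs $(f_k,g_k)\to(\tilde Au,g)$. By the open mapping theorem there are $U_k\to U$ in $H^s(\Omega')$ with $AU_k=f_k+g_k$ in $\Omega'$. By Step (i), $U_k|_\Omega$ are the required approximations. The last claim follows from Theorems~\ref{Topen}, \ref{T32}, \ref{T12} and \ref{Tco}.
\end{proof}

\begin{corollary}
Let $A$ be elliptic and $a,d\in C^\mu(\ov\Omega)$, $\mu>\ha$. A function $u\in H^{1,-\ha}(\Omega;A)$ belongs to $H^\tha(\Omega)$ if and only if $\gamma^+u\in H^1(\pO)$ and $T^+u\in L_2(\pO)$.
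\end{corollary}
\begin{proof}
Necessity is Theorem~\ref{T32}. For sufficiency, Theorem~\ref{Tlift}(i) reduces the claim to zero Cauchy data. The zero extension $U\in H^1(\R^n)$ of $u$ then satisfies $AU=\tilde Au\in H^{-\ha}(\R^n)$. With $A_0$ and $\phi$ as above, $A_0(\phi U)\in H^{-\ha}$, and so $\phi U\in H^\tha$.
\end{proof}

\appendix
\section{APPENDIX. Sharpness of the hypotheses}

Here $n=2$ and $x=(y,x_2)$. We first show that the interval of $s$ cannot be enlarged. Related examples concerning solution regularity are given in \cite{C19}.

\begin{theorem}
There is a bounded Lipschitz domain with the following properties for $A=-\Delta$. For no $s<\ha$ is the functional $u\mapsto\int_\pO x_2\,T_c^+u\,dS$ bounded on $\D(\ov\Omega)$ in the norm $\|u\|_{H^s(\Omega)}+\|\Delta u\|_{L_2(\Omega)}$. For $u=y$ and every $s>\tha$ we have $T^+u\notin H^{s-\tha}(\pO)$.
\end{theorem}
\begin{proof}
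Let $I_k=(2^{-k},2^{1-k})$, $k\ge1$, and take $\phi_k\in\D(I_k)$ with integral $1$. For $K_k\in2^{k+1}\pi\mathbb N$ put $\zeta=K_k^{-1}(1-\cos K_ky)$ on $I_k$, and $\zeta=0$ elsewhere. Let $\Omega=\{|y|<2,\ \zeta(y)<x_2<1\}$ and
$$u_k=(\phi_k(y)+ix_2\phi_k'(y))\,e^{iK_k(y+ix_2)} .$$
With $C_k$ independent of $K_k$, we have $|\Delta u_k|\le C_k(1+K_kx_2)e^{-K_kx_2}$. Also, for $0\le\sigma\le1$,
$$\|u_k\|_{H^\sigma(\Omega)}\le C_kK_k^{\sigma-\ha},\qquad\|\phi_k\sin K_ky\|_{H^{-\sigma}(\R)}\le C_kK_k^{-\sigma}.$$
If $K_k$ grows fast enough, then $\|u_k\|_{H^s}+\|\Delta u_k\|_{L_2}\to0$ for all $s<\ha$, whereas
$$\int_\pO x_2\,\pa_\nu u_k\,dS=\int_\Omega x_2\Delta u_k\,dx+\int_\pO u_k\nu_2\,dS\ \to\ -\frac1{2\pi}\int_0^{2\pi}e^{\cos\theta-1}\cos\theta\,d\theta\ne0 .$$
Likewise $\phi_k\sin K_ky\to0$ in $H^{-\sigma}$ for all $\sigma>0$. Its integral against $T^+y=\nu_1=\zeta'(1+\zeta'^2)^{-1/2}$ has a positive limit, so $\nu_1\notin H^\sigma(\pO)$.
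\end{proof}

The square-Dini condition is familiar from the study of elliptic measure by Fabes, Jerison and Kenig \cite{FJK}. It is also the exact condition on $\omega$ in Theorem~\ref{T32}(c).

\begin{theorem}
Let $\omega$ be a concave modulus of continuity with $\int_0^1\omega^2(r)\,dr/r=\infty$. On some smooth bounded domain there are a strongly elliptic $2\times2$ system, whose coefficients have modulus of continuity $\omega$, and a function $u\in H^{\tha,-\ha}(\Omega;A)$ with $T^+u\notin L_2(\pO)$.
\end{theorem}
\begin{proof}
Take $\Omega\subset\{x_2>0\}$ with a flat chart: $\zeta=0$, $\rho=x_2$, $\Sigma=[0,2\pi]$. Fix a small $\epsilon>0$. We choose positive integers $\Lambda_j$ so that, with $K_1=1$, $K_{j+1}=2^{\Lambda_j}K_j$ and $c_j=\epsilon\,\omega(1/K_{j+1})$,
$$\sum c_j^2=\infty,\qquad\sum c_j^2/\Lambda_j<\infty .$$
To do so, keep $\Lambda_j=2^l$ on the $l$-th block of indices, and end the block as soon as its sum of $c_j^2$ exceeds $1$. Each block is finite because $\omega$ is monotone and the integral diverges.

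Put $p_j=h(2K_j\rho-1)$ and $q_j=h(\Lambda_j^{-1}\log_2(K_{j+1}\rho))$. Both equal $1$ for $\rho\le1/K_{j+1}$ and $0$ for $\rho\ge1/K_j$. Define
$$v=\sum c_je^{iK_jy}\rho q_j,\qquad\Phi=\sum c_je^{iK_jy}\Big(\frac{ip_j'}{K_j},\,p_j\Big),\qquad Q=\sum c_je^{iK_jy}\Big(\frac{ip_j'}{K_j},\,p_j-q_j\Big).$$
Then $\dv\Phi=0$, and $\Phi$, $\nabla v$, $v/\rho$ belong to $L_2(\Omega)$. Moreover,
$$R:=\nabla v+Q-\Phi=\sum c_je^{iK_jy}(iK_j\rho q_j,\,\rho q_j').$$
We have $\rho|q_j'|+\rho^2|q_j''|\le C/\Lambda_j$ and $q_j\le C|\log K_j\rho|/\Lambda_j$. With norms taken over one period in $y$, orthogonality gives
$$\tn{R}^2+\tn{\rho\nabla R}^2+\tn{\rho\nabla^2v}^2\le C\sum c_j^2/\Lambda_j<\infty .$$
By Lemma~\ref{Lw}(i), $\chi v\in H^\tha(\Omega)$ and $\chi R\in\wt H^\ha(\Omega)$.

The $j$-th term of $Q$ is supported in $1/K_{j+1}\le\rho\le1/K_j$, so $|Q|+\rho|\nabla Q|\le C\epsilon\,\omega(\rho)$. Since $\omega(\rho)/\rho$ is non-increasing, $Q$ has modulus of continuity $C\epsilon\,\omega$. Thus for small $\epsilon$ the system with fluxes $\nabla u^1$ and $\nabla u^2+Q\,\pa_2u^1$, and no lower order terms, has the stated properties.

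Take $u=(\chi x_2,\chi v)$. Its first flux is smooth, and the second is
$$\chi\Phi+\big(\chi R+v\nabla\chi+x_2Q\,\pa_2\chi\big).$$
The bracket lies in $\wt H^\ha(\Omega)$, and $\dv(\chi\Phi)\in L_2(\Omega)$. Hence $u\in H^{\tha,-\ha}(\Omega;A)$, and the second component of $T^+u$ is the normal trace of $\chi\Phi$. This is $-\chi\sum c_je^{iK_jy}$, which is not in $L_2$.
\end{proof}

Next we show that, in contrast with Theorem~\ref{T12}, the multiplier condition alone does not suffice at $s=\tha$.

\begin{theorem}
There are a bounded Lipschitz domain and a scalar function $a\in M^\ha\cap C^\infty(\Omega)$, $1\le a\le5$, such that for $A=-\dv(a\nabla\,\cdot\,)$ some $u\in H^{\tha,-\ha}(\Omega;A)$ has $T^+u\notin L_1(\pO)$.
\end{theorem}
\begin{proof}
For a scalar coefficient $\alpha$ and a slope $\sigma$, the matrix of Section~\ref{S3} is
$$N(\alpha,\sigma)G=\big(G_1+\sigma G_2,\ \alpha(\sigma G_1-G_2)\big).$$
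It is affine in $\sigma$. Let $N_1(\alpha)=\pa_\sigma N$.

A {\em state} consists of a smooth function $\alpha:(0,\infty)\to[1,5]$, constant near $0$, and step functions $\sigma:\R\to[-3,3]$ and $V:\R\to\R^2$. The latter vanish outside $[0,1]$ and are constant on the intervals of a finite partition $\{y_l\}$ of $[0,1]$. Put
$$Z=N(\alpha(\rho),P\sigma)^{-1}PV,\qquad Z_0=N(\alpha(0),\sigma)^{-1}V,\qquad[Z]=\tn{\rho^\ha Z}+\tn{\rho\nabla Z}+\tn{\rho^2\nabla^2Z},$$
with derivatives in $(y,\rho)$. The function $q=\sum_le^{-|y-y_l|/\rho}$ has $\tn{q}<\infty$. Write $g=O(q)$ if $|g|+\rho|\nabla g|+\rho^2|\nabla^2g|\le Cq$ for $\rho<1$ and $y\ne y_l$. Gaussian decay gives $Z-Z_0=O(q)$, so $[Z]<\infty$. We describe two operations that change $Z$ arbitrarily little in the norm $[\,\cdot\,]$.

\paragraph{Change of the coefficient.} Given $\alpha^*\in[1,5]$, replace $\alpha$ by $h_k\alpha+(1-h_k)\alpha^*$, with $k$ so large that $\alpha$ is constant on $(0,\rho_k]$. The new function $\hat Z$ equals $Z$ for $\rho\ge\rho_k$. For $\rho<\rho_k$, \eqref{hk} gives
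$$|\hat Z|\le C|PV|,\qquad\rho|\nabla\hat Z|+\rho^2|\nabla^2\hat Z|\le Cq+C|PV|/|\log\rho| .$$
Hence $[\hat Z-Z]\to0$ as $k\to\infty$. This operation leaves $V$ unchanged.

\paragraph{Change of the slope.} Let $E$ be a union of partition intervals on which $|\sigma|=1$. Divide each into $2K$ equal parts. Let $\vartheta=\pm2$ alternately on these parts, and $\vartheta=0$ outside $E$. With $g=N_1(\alpha)Z$ and $g_0=N_1(\alpha(0))Z_0$, put
$$\hat\sigma=\sigma+\vartheta,\qquad\hat V=V+\vartheta g_0 .$$
This preserves $Z_0$ and the integral of $V$ over each old interval. If $y$ lies in an old interval or outside $[0,1]$, then, with the constant $\bar g=g_0(y)$,
$$N(\alpha,P\hat\sigma)(\hat Z-Z)=P(\vartheta g_0)-g\,P\vartheta=P\big(\vartheta(g_0-\bar g)\big)-(g-\bar g)P\vartheta .$$
Hence $\hat Z-Z=O(q)$ uniformly in $K$, where $q$ belongs to the old partition. As $K\to\infty$, $\vartheta\to0$ weakly, so $\hat Z-Z$ and its derivatives tend to zero pointwise. By dominated convergence $[\hat Z-Z]\to0$. By compactness we also have $\hat V\to V$ in $H^{-1/4}(\R)$.

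\paragraph{Iteration.} Start with $\alpha\equiv5$, and with $\sigma=1$, $V=(0,1)$ on $E=[0,1]$. Suppose that $\alpha(0)=5$, and that $\sigma=1$, $V=(0,p)$ on $E$. Perform the following cycle.
\begin{enumerate}
\item Change $\alpha(0)$ to $1$. Then $Z_0=(p/2,-p/2)$ on $E$.
\item Change the slope on $E$. On the half $E'$ where $\sigma=-1$ we get $V=(p,0)$.
\item Change $\alpha(0)$ to $5$. On $E'$ we still have $Z_0=(p/2,-p/2)$.
\item Change the slope on $E'$. On the half $E''$ where $\sigma=1$ we get $V=(0,5p)$.
\end{enumerate}
Repeat the cycle on $E''$. Intervals with slope $\pm3$ are never changed again. After $j$ cycles $\|V_2\|_{L_1}\ge(5/4)^j$.

Choose the parameters so that the $i$-th operation changes $Z$ in $[\,\cdot\,]$, and $V$ in $H^{-1/4}$, by at most $2^{-i}$. In the limit we obtain $\alpha$, $\sigma$ and $V=(V_1,\tau)\in H^{-1/4}(\R)$, with $[Z]<\infty$ for $Z=N(\alpha,P\sigma)^{-1}PV$. The changes of $\alpha$ take place on disjoint intervals, so $\alpha$ satisfies the hypothesis of Lemma~\ref{Lw}(iii). Since $\langle V_1,1\rangle=0$, we have $V_1=w'$ with $w\in H^{3/4}(\R)$ supported in $[0,1]$. Indicators of intervals belong to $H^{1/4}(\R)$. So on the intervals of the $j$-th cycle, $\tau$ has the same integrals as $V_2$ had at that stage. Therefore $\tau\notin L_1$.

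Finally put $\zeta(y)=\int_0^y\sigma$, $\Omega=\{|y|<2,\ \zeta(y)<x_2<4\}$ and $a=\alpha(\rho(x))\in M^\ha$. Lemma~\ref{Ljet} applies to $Z$, the last term of $e$ being zero. It gives $u\in H^{\tha,-\ha}(\Omega;A)$ with $T^+u=\tau$.
\end{proof}

\begin{remark}
Ellipticity cannot be omitted at either endpoint. Take $m=1$, $a_{12}=-a_{21}=1$ and all other coefficients zero. Then $A=0$, and $T_c^+$ is the tangential derivative. It has no continuous extension to $H^\ha(\Omega)$, where $\D(\Omega)$ is dense. It does not map $H^\tha(\Omega)$ into $L_2(\pO)$ on the $C^1$ domain of \cite[Proposition 3.2]{JK95}, for which $\gamma^+H^\tha(\Omega)\not\subset H^1(\pO)$.
\end{remark}

\end{document}
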